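\documentclass{amsart}

\title[Transversely affine Levi flat hypersurfaces]{A short proof of the non-existence of transversely affine Levi flat hypersurfaces with 1-convex complement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand{\pa}{\partial}
\newcommand{\ol}{\overline}

\begin{document}

\begin{abstract}
Adachi and Biard proved that, in a compact K\"ahler surface, a real analytic Levi flat hypersurface with 1-convex complement is never transversely affine. We give a short proof, based on the Hartogs theorem for meromorphic functions and on Hodge theory in degree one.
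\end{abstract}

\maketitle

A foliation of codimension one is \emph{transversely affine} when its transverse coordinates can be chosen to be affine functions of each other. For holomorphic foliations, such a structure can be encoded by a closed meromorphic 1-form, as in Sc\'ardua \cite{Scardua}, or by a flat connection on the normal bundle, as in Cousin and Pereira \cite{Cousin-Pereira}.

This note concerns the case of Levi foliations. A real hypersurface $M$ in a complex surface $X$ is \emph{Levi flat} if it is foliated by complex curves, the leaves of its \emph{Levi foliation}. Convexity of $X\setminus M$ is a classical source of obstructions to the existence of a closed $M$. Lins Neto \cite{LinsNeto} used it to exclude real analytic Levi flat hypersurfaces from $\mathbb{CP}^n$, $n\geq 3$, and Ohsawa \cite{Ohsawa} excluded those with Stein complement from all compact K\"ahler manifolds of dimension at least three. In surfaces the complement can be Stein \cite{Nemirovski}, so some further hypothesis is needed. Canales \cite{Canales} showed that a transversely affine real analytic Levi flat hypersurface in an algebraic surface carries a transverse invariant measure, and Adachi and Biard then obtained the theorem below. A complex manifold is called \emph{1-convex} if it has a plurisubharmonic exhaustion function that is strictly plurisubharmonic outside a compact set.

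\begin{Theorem}[Adachi--Biard \cite{AB}]
\label{thm:main}
If a closed real analytic Levi flat hypersurface $M$ of a compact K\"ahler surface $X$ has 1-convex complement, then its Levi foliation is not transversely affine.
\end{Theorem}

As in \cite{AB} and \cite{Canales}, the transverse affine coordinates are real analytic (Definition \ref{def:affine}). We do not assume that $M$ is connected or orientable.

The proof in \cite{AB} extends the foliation, and then a flat connection on its normal bundle, to the complement of the exceptional curves of $X\setminus M$. It goes on to apply Hironaka's desingularization, Deligne's logarithmic extension, Ohtsuki's residue formula and the $\pa\ol\pa$-lemma, in order to find a flat hermitian metric on the normal bundle near $M$. The simplest earlier proof that we know is due to Adachi, Biard and Brinkschulte \cite{ABB}. They extend the foliation over the exceptional curves as well, by an argument suggested by Pereira, and compute the Chern class of the normal bundle by a residue formula of Pereira for flat connections.

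Our observation is that it suffices to extend one class in $H^1(\,\cdot\,,\R)$, the logarithm of the modulus of the linear holonomy. On each side of $M$, this class is represented by the real part of an explicit closed meromorphic 1-form, which extends by the Hartogs theorem. The poles create no new periods, so the class comes from $H^1(X,\R)$. It is therefore the real part of a holomorphic 1-form, and the contradiction follows in a few lines. The foliation is never extended away from $M$, and no line bundle, connection, Chern class or desingularization is needed.

Several of the ingredients have been used before. Our meromorphic form is an instance of the one in \cite{Scardua}. Extending such a form through a pseudoconvex domain is an idea found in \cite[\S6]{Canales} and \cite[\S6]{Jurado-Scardua}, in the spirit of \cite{LinsNeto}. The treatment of the exceptional curves is Mumford's argument for the first homology of the link of a singularity \cite{Mumford}. The final use of Stokes' formula and of the maximum principle is adapted from \cite[\S3]{AB}.

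\medskip
Classical facts on 1-convex surfaces are collected in \S\ref{sect:convex}, and the holonomy class is defined in \S\ref{sect:affine}. The proof of Theorem \ref{thm:main} occupies \S\ref{sect:proof}. Two examples in \S\ref{sect:example} show where each hypothesis is used.

\section{1-convex surfaces}
\label{sect:convex}

Let $\Omega$ be a connected non-compact 1-convex surface. By a theorem of Grauert (see \cite{Grauert,Peternell}), it contains only finitely many compact irreducible curves $A_1,\dots,A_N$, and its \emph{Remmert reduction} is a proper holomorphic map $\pi\colon\Omega\to Y$ onto a connected normal Stein surface. This map contracts $A:=\bigcup_k A_k$ to a finite set and is biholomorphic from $\Omega\setminus A$ onto $Y\setminus\pi(A)$. In particular, at any given point of $\Omega\setminus A$, some pair of functions $g_1,g_2\in\mathcal{O}(\Omega)$ forms a system of local coordinates. We also need the next two theorems.

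\begin{Theorem}[Mumford \cite{Mumford}, Grauert \cite{Grauert}]
\label{thm:negative}
The intersection matrix $(A_k\cdot A_l)$ is negative definite.
\end{Theorem}

\begin{Theorem}[Hartogs--Levi theorem; {\cite[Theorem 3]{Kasahara}}, see also \cite{Merker-Porten}]
\label{thm:hartogs}
Let $L$ be a compact subset of a connected normal Stein surface $Y$ such that $Y\setminus L$ is connected. Then every meromorphic function on $Y\setminus L$ extends meromorphically to $Y$.
\end{Theorem}

The connectedness assumption holds as soon as no component of $Y\setminus L$ is relatively compact. Indeed, $H^1_c(Y,\mathcal{O})=0$ for a normal Stein surface \cite[Chapter I, \S3]{Banica-Stanasila}. Hence the indicator function of a component of $Y\setminus L$ agrees, outside a compact set, with a holomorphic function on $Y$. The latter is identically $1$ by the identity theorem, so there is no other component.

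\section{Transversely affine Levi foliations}
\label{sect:affine}

Let $M$ be a non-empty closed real analytic Levi flat hypersurface in a complex surface $X$.

\begin{Definition}
\label{def:affine}
The Levi foliation is \emph{transversely affine} if it is defined, on the members of an open cover $\{V_\alpha\}$ of $M$, by real analytic submersions $t_\alpha\colon V_\alpha\to\R$ such that $t_\beta=a_{\alpha\beta}t_\alpha+b_{\alpha\beta}$ on $V_\alpha\cap V_\beta$, with $a_{\alpha\beta}\in\R^*$ and $b_{\alpha\beta}\in\R$ locally constant.
\end{Definition}

Being constant along the leaves, $t_\alpha$ is a real analytic CR function. It is thus the restriction of a function $w_\alpha$ holomorphic near $V_\alpha$ (see \cite[\S1.7]{BER}), and $dw_\alpha\neq0$ along $V_\alpha$. Take the cover finite, shrink it slightly, and let $U_\alpha$ be the part lying over $V_\alpha$ of a thin tubular neighborhood $W$ of $M$. Then $w_\alpha$ is a holomorphic submersion on $U_\alpha$, and $M\cap U_\alpha=\{\Im w_\alpha=0\}$. Every component of $U_\alpha\cap U_\beta$ meets $M$, so the identity theorem gives
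\begin{equation}
\label{eq:affine}
w_\beta=a_{\alpha\beta}w_\alpha+b_{\alpha\beta}\quad\text{on }U_\alpha\cap U_\beta.
\end{equation}

Fix a hermitian metric on $X$. By \eqref{eq:affine}, the formula
\[
\theta:=d\log\|dw_\alpha\|\quad\text{on }U_\alpha
\]
defines a closed real 1-form on $W$. We call $[\theta]\in H^1(W,\R)$ the \emph{holonomy class}.

\section{Proof of Theorem \ref{thm:main}}
\label{sect:proof}

Let $X$ be a compact complex surface, which we may take to be connected. Suppose that $M\subset X$ is as in \S\ref{sect:affine}, with transversely affine Levi foliation, and that $X\setminus M$ is 1-convex. Choose $W$ so thin that a plurisubharmonic exhaustion function $\varphi$ of $X\setminus M$ is strictly plurisubharmonic on $W\setminus M$. Since $\varphi$ is constant on every compact irreducible curve of $X\setminus M$, no such curve meets $W$.

The first step does not require $X$ to be K\"ahler.

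\begin{Proposition}
\label{prop:extension}
The holonomy class is the restriction of a class in $H^1(X,\R)$.
\end{Proposition}

\begin{proof}
Let $\Omega$ be a component of $X\setminus M$ and put $U:=\Omega\cap W$. By the Mayer--Vietoris sequence of $X=W\cup(X\setminus M)$, it is enough to find a class in $H^1(\Omega,\R)$ that agrees with $[\theta]$ on $U$.

The set $K:=\Omega\setminus U=\ol\Omega\setminus W$ is compact and contains $A$, and each component of $U$ accumulates on $M$. We may therefore apply \S\ref{sect:convex} to $U\simeq Y\setminus\pi(K)$: the set $U$ is connected, and meromorphic functions on $U$ extend to $\Omega$.

First, we represent $[\theta]$ by a meromorphic form. Take $g_1,g_2\in\mathcal{O}(\Omega)$ forming local coordinates at a point $p\in U$. As $dg_1\wedge dg_2\not\equiv0$, every meromorphic 1-form on an open subset of $\Omega$ is a unique combination of $dg_1$ and $dg_2$ with meromorphic coefficients. Write
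\[
dw_\alpha=\sigma_\alpha\,dg_1+\tau_\alpha\,dg_2\quad\text{on }U_\alpha\cap\Omega.
\]
By \eqref{eq:affine} we have $\sigma_\beta=a_{\alpha\beta}\sigma_\alpha$. After exchanging $g_1$ and $g_2$ if necessary, $\sigma_\alpha(p)\neq0$ when $p\in U_\alpha$. Since $U$ is connected, no $\sigma_\alpha$ vanishes on a non-empty open set. Hence
\[
\eta:=\frac{d\sigma_\alpha}{\sigma_\alpha}
\]
is a well-defined closed meromorphic 1-form on $U$. Extending its two coefficients, we extend $\eta$ meromorphically to $\Omega$, where it is still closed by the identity theorem. Let $P\subset\Omega$ be its polar curve, with irreducible components $P_j$. On $U\setminus P$, the $\sigma_\alpha$ have neither zeros nor poles, the quotient $|\sigma_\alpha|/\|dw_\alpha\|$ does not depend on $\alpha$, and its logarithm is a primitive of $\Re\eta-\theta$. Thus
\begin{equation}
\label{eq:periods}
\int_\gamma\Re\eta=\int_\gamma\theta\quad\text{for every 1-cycle $\gamma$ in $U\setminus P$.}
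\end{equation}

Next, we show that the poles do not affect the periods of $\Re\eta$. Put $r_j:=\int_{\pa D_j}\Re\eta$, where $D_j$ is a small holomorphic disk transverse to $P_j$ at a smooth point of $P$. These points form a connected subset of $P_j$, so $r_j$ does not depend on the disk. Let $c$ be a 2-chain in $\Omega$ whose boundary avoids $P$. Making $c$ transverse to $P$ and deleting small disks around the intersection points, we get from Stokes' formula
\begin{equation}
\label{eq:chain}
\int_{\pa c}\Re\eta=\sum_j r_j\,(c\cdot P_j).
\end{equation}
If $P_j$ meets $U$, we can take $D_j\subset U$, and \eqref{eq:periods} gives $r_j=\int_{\pa D_j}\theta=0$. Otherwise $P_j$ lies in $K$, so it is one of the compact curves $A_k$. Therefore $E:=\sum_j r_jP_j$ is a real linear combination of the $A_k$. Formula \eqref{eq:chain}, applied to the cycle $c=A_k$, reads $A_k\cdot E=0$ for each $k$. By Theorem \ref{thm:negative}, $E=0$, that is, all the $r_j$ vanish.

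Now \eqref{eq:chain} says that $\Re\eta$ has zero period on each 1-cycle of $\Omega\setminus P$ that bounds in $\Omega$. Every 1-cycle can be moved off $P$ by a small perturbation. Hence the periods of $\Re\eta$ define a class in $H^1(\Omega,\R)$, and by \eqref{eq:periods} this class agrees with $[\theta]$ on $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We keep the assumptions above and derive a contradiction when $X$ is K\"ahler. By Hodge theory, each class in $H^1(X,\R)$ is represented by the real part of a closed holomorphic 1-form. Proposition \ref{prop:extension} thus provides such a form $\xi$ on $X$ and a smooth real function $f$ on $W$ with $\theta+\Re\xi=df$. The positive functions $\lambda_\alpha:=e^f/\|dw_\alpha\|$ satisfy
\begin{equation}
\label{eq:lambda}
d\log\lambda_\alpha=\Re\xi,\qquad\lambda_\alpha=|a_{\alpha\beta}|\,\lambda_\beta.
\end{equation}

The forms $\lambda_\alpha\,dt_\alpha$ agree up to sign. They define a nowhere vanishing 1-form $\omega$ on a double cover $M'$ of $M$, with $d\omega=\Re\xi\wedge\omega$. Orient $M'$ by the complex orientation of the leaves followed by $\omega$. Since $\Im\xi$ is closed, Stokes' formula gives
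\[
0=\int_{M'}d(\Im\xi\wedge\omega)=\int_{M'}\Re\xi\wedge\Im\xi\wedge\omega=\int_{M'}\frac{i}{2}\,\xi\wedge\ol\xi\wedge\omega.
\]
The last integrand is non-negative, and it is positive wherever $\xi$ is non-zero on the tangent line to the leaf. So the holomorphic 2-form $\xi\wedge dw_\alpha$ vanishes at every point of the real hypersurface $V_\alpha$, and hence on all of $U_\alpha$. By \eqref{eq:lambda}, $\lambda_\alpha$ is then locally constant on the level curves of $w_\alpha$.

Finally, set $\rho:=\lambda_\alpha|\Im w_\alpha|$ on $U_\alpha$. By \eqref{eq:affine} and \eqref{eq:lambda}, this is a well-defined continuous function on $W$. Its zero set is $M$, and it is locally constant on the level curves of the $w_\alpha$. Fix an open neighborhood $W'\Subset W$ of $M$, and a value $\varepsilon>0$ taken by $\rho$ on $W'$, so small that $\rho>\varepsilon$ on $\pa W'$. Then $S:=W'\cap\{\rho=\varepsilon\}$ is a non-empty compact subset of $W\setminus M$. Let $q\in S\cap U_\alpha$ be a point where $\varphi|_S$ is maximal. A small disk around $q$ in the curve $\{w_\alpha=w_\alpha(q)\}$ lies in $S$. On this disk, $\varphi$ is strictly subharmonic and has an interior maximum, which is impossible.
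\end{proof}

\section{Examples}
\label{sect:example}

In the first example, the holonomy class extends as Proposition \ref{prop:extension} predicts, but the surface is not K\"ahler and the Hodge-theoretic step fails.

\begin{Example}[A Hopf surface, cf.\ \cite{Nemirovski}]
Let $X$ be the quotient of $\C^2\setminus\{0\}$ by $(z,w)\mapsto(2z,2w)$, and let $M=\{\Im w=0\}$. The local branches of $w$ form a transverse affine structure. The map $(z,w)\mapsto(z/w,w)$ identifies each component of $X\setminus M$ with the product of $\C$ and an annulus, so the complement is Stein. For the metric $(|dz|^2+|dw|^2)/(|z|^2+|w|^2)$, we find
\[
\theta=\tfrac12\,d\log(|z|^2+|w|^2).
\]
This form is defined on all of $X$ and generates $H^1(X,\R)$, whereas $X$ carries no non-zero holomorphic 1-form.
\end{Example}

In the second example, the surface is K\"ahler, but the complement is not 1-convex and the holonomy class does not extend.

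\begin{Example}[A product]
Let $X=\mathbb{CP}^1\times\mathbb{CP}^1$, let $\zeta$ be an affine coordinate on the second factor, and let $M=\{|\zeta|=1\}$. The branches of $w=\zeta^{-i}$ are real on $M$ and differ by powers of $e^{2\pi}$, so they form a transverse affine structure. The period of $\theta$ along the circle $|\zeta|=1$ is $2\pi$, while $H^1(X,\R)=0$.
\end{Example}

\end{document}
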